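\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\IIo}{\mathring{\mathrm{II}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Scalar curvature bounds and integrable distortion]{Scalar curvature bounds and convergence in measure for metrics with integrable distortion}
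\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the integrability of the conformal distortion that is needed for lower scalar curvature bounds on a $3$-manifold to survive convergence in measure: convergence of the distortion in $L^1$ is enough (together with a volume bound, if the lower bound is negative), while boundedness in $L^1$ is not. In particular, such bounds survive $L^2$ convergence of the metrics and of their inverses, with no bi-Lipschitz or entropy assumption. The proof rests on a conformally invariant counterpart of the local inverse mean curvature flow, given by $3$-harmonic functions on small shells.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
A theorem of Gromov \cite{Gro14} says that if smooth Riemannian metrics $g_i$ with scalar curvature $R_{g_i}\ge\kappa$ converge locally uniformly to a smooth metric $g$, then $R_g\ge\kappa$. Bamler \cite{Bam} gave a second proof by Ricci flow, and the result now underlies several weak theories of scalar curvature for continuous metrics, see for instance \cite{BG,AFNP,FGP1,FGP2}.

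In \cite[Section 3.1.3]{Gro23} Gromov asked whether uniform convergence can be relaxed to convergence in measure. Mazurowski--Yao \cite{MY3} recently proved that in dimension three it can, provided the metrics are uniformly bi-Lipschitz to the limit. They also treated metrics that converge together with their inverses in $L^p$, for $p$ suitably large and under an almost Euclidean entropy condition. This leaves open how much control on the metrics is really needed. We answer this question in dimension three in terms of the following classical quantity, known in geometric function theory as inner distortion \cite{IM}.

\begin{definition}[Distortion]\label{def:K}
Let $g,h$ be Riemannian metrics on a $3$-manifold, and let $\mu_1^2\le\mu_2^2\le\mu_3^2$, with $\mu_j>0$, be the eigenvalues of $h$ with respect to $g$. The \emph{distortion} of $h$ with respect to $g$ is the function
\[
\K(h,g):=\frac{\mu_2\mu_3}{\mu_1^2}\ \ge 1 .
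\]
\end{definition}

The distortion depends only on the two conformal classes, and it equals $1$ exactly where they agree. Its integral with respect to $g$ is the conformal energy $\int|\dd\,\mathrm{id}|^3\de V_h$ of the identity map from $(M,h)$ to $(M,g)$, computed with the operator norm. Below, $|E|$ is the volume of $E$ in the limit metric $g$, and Lebesgue spaces refer to $g$.

\begin{definition}[Convergence with controlled distortion]\label{def:conv}
We say that $g_i\to g$ \emph{in measure} if $|\{x\in Q:|g_i-g|_g(x)>\tau\}|\to0$ for every compact set $Q$ and every $\tau>0$. We say that $g_i\to g$ \emph{with controlled distortion} if, in addition, $\K(g_i,g)\to1$ in $L^1_{\rm loc}$.
\end{definition}

Given convergence in measure, the second requirement just says that the distortions are locally equi-integrable. It bounds the metrics neither from above nor from below, and it puts no restriction on their conformal factors. Our main result is the following. It is local, and neither completeness nor orientability is assumed.

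\begin{theorem}\label{thm:main}
Let $g_i,g$ be smooth metrics on a $3$-manifold $M$ without boundary, and suppose that $g_i\to g$ with controlled distortion. Let $\kappa$ be a continuous function such that $R_{g_i}\ge\kappa$ for every $i$. If $\kappa$ takes negative values, assume also that $\sup_i\Vol_{g_i}(Q)<+\infty$ for every compact set $Q$. Then $R_g\ge\kappa$.
\end{theorem}

The condition on the distortion is borderline. If convergence in $L^1$ is weakened to boundedness in $L^1$, the conclusion fails even for flat metrics.

\begin{theorem}\label{thm:sharp}
Let $g_0$ be a flat metric on $\mathbb T^3$, let $\lambda:\mathbb T^3\to(0,1]$ be smooth and nonconstant, and set $g:=\lambda^2g_0$. Then $R_g$ is negative somewhere, but there are flat metrics $g_i$, all isometric to $g_0$, such that:
\begin{enumerate}
\item $g_i\ge(\min\lambda)^2g$, and $g_i\to g$ in measure and in $L^p$ for every $0<p<1/2$;
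\item $\K(g_i,g)$ is bounded in $L^1$, and it converges to $1$ in $L^s$ for every $0<s<1$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} applies to several more familiar modes of convergence.

\begin{corollary}\label{cor:modes}
Let $g_i,g$ be smooth metrics on a $3$-manifold $M$ without boundary, let $\kappa$ be continuous, and let $R_{g_i}\ge\kappa$. Then $R_g\ge\kappa$ in each of the following cases.
\begin{enumerate}
\item $g_i\to g$ in $L^p_{\rm loc}$ and $g_i^{-1}\to g^{-1}$ in $L^{p'}_{\rm loc}$, where $3/2\le p<\infty$ and $1/p+1/p'=1$. In particular, $L^2_{\rm loc}$ convergence of the metrics and of their inverses is enough.
\item $M$ is closed, $g_i\to g$ in measure, $g_i\ge cg$ for some $c>0$, and $\Vol_{g_i}(M)\to\Vol_g(M)$.
\item $g_i\to g$ in measure, the distortions $\K(g_i,g)$ are uniformly bounded, and either $\kappa\ge0$ or the volumes of compact sets are bounded in $i$.
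\end{enumerate}
\end{corollary}

Item (1) removes the entropy condition from the $L^p$ result of \cite{MY3}, and it lowers the exponent to $2$. Item (3) contains the bi-Lipschitz theorem of that paper. By Theorem \ref{thm:sharp}, the convergence of the volumes in item (2) cannot be replaced by their boundedness.

We will obtain Theorem \ref{thm:main} from a semicontinuity statement, in which the lower bound may oscillate and may fail on small sets. We write $t_-:=\max\{-t,0\}$.

\begin{theorem}\label{thm:general}
Let $g_i,g$ be smooth metrics on a $3$-manifold $M$ without boundary, with $g_i\to g$ with controlled distortion. Let $\kappa_i,\kappa\in L^\infty_{\rm loc}(M)$. Assume that on every compact set $Q$ the functions $\kappa_i$ converge to $\kappa$ weakly-$*$ in $L^\infty(Q)$, and that
\begin{equation}\label{eq:hyp}
\sup_i\int_Q(R_{g_i})_-^{3/2}\de V_{g_i}<+\infty,\qquad \big|\{x\in Q:R_{g_i}(x)<\kappa_i(x)\}\big|\to0 .
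\end{equation}
Then $R_g\ge\kappa$ almost everywhere.
\end{theorem}

One consequence is that an excess of scalar curvature can only disappear in the limit by concentrating on small sets.

\begin{corollary}\label{cor:curv}
Let $g_i\to g$ be as in Theorem \ref{thm:general}, and assume the first condition in \eqref{eq:hyp}. If $(R_{g_i}-R_g)_-\to0$ in measure, then $R_{g_i}\to R_g$ in measure.
\end{corollary}

\subsection{Strategy}
The plan of the proof comes from the work of Antonelli--Fogagnolo--Nardulli--Pozzetta \cite{AFNP} on continuous metrics. Inside a fixed ball, they construct for each approximating metric a local version of the weak inverse mean curvature flow of \cite{HI}. They obtain it, following Moser \cite{Mos}, from $p$-harmonic functions with Dirichlet data as $p\to1$. The topology of the ball forces the level sets to be connected, so that Geroch monotonicity applies. The outcome is an inequality that contains no derivatives of the metric, and can therefore be passed to the limit.

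In our setting two things go wrong at $p=1$. The estimate of \cite{AFNP} that keeps the flow inside the ball uses Sobolev, Poincar\'e and Ahlfors constants, over which we have no control. Moreover, the perimeter is not lower semicontinuous under convergence in measure. We therefore run the same scheme at the conformally invariant exponent $p=3$, and on a shell in place of a ball. The level sets of a $3$-harmonic function are kept inside the shell by the boundary conditions, and they are still connected.

This exponent is singled out by a coincidence. For any $p$, the Geroch inequality along the level sets of a $p$-harmonic function $u$ is naturally written in terms of the measure $|\nabla u|^3\de V$. When $p=3$ this is the energy measure, so it is bounded by minimality alone, and no regularity theory has to be made uniform in $i$. Under controlled distortion it even converges strongly (Lemma \ref{lem:strong}).

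The inequality also involves one second order quantity, namely the derivative $\xi$ of $\log|\nabla u|$ along the flow. The inequality itself bounds $\xi$ in $L^2$ of the energy measure (Theorem \ref{thm:flow}), so small sets do not contribute to its integral. Away from small sets, $\xi$ can be removed by an integration by parts. Hence the inequality passes to the limit (Proposition \ref{prop:limit}). Finally, on a shell of size $r$ in the smooth limit metric, the inequality is an identity up to errors of order $r^4$, whereas the scalar curvature enters at order $r^2$.

\subsection{Comments and comparison with related literature}

\subsubsection{Other modes of convergence}
The closest earlier results are those of Mazurowski--Yao. In \cite{MY1} they introduced an approach to Gromov's theorem in dimension three based on elliptic equations. They used it to quantify the theorem and to obtain a first partial result on convergence in measure, which was followed by \cite{MY3}. In \cite{MY2} they used $\mu$-bubbles to treat closed $3$-manifolds that map onto the limit by almost $1$-Lipschitz maps, with converging volumes. When these maps are diffeomorphisms, this is a special case of Corollary \ref{cor:modes}(2). Their theorem also allows the topology to vary, which ours does not.

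The interest in integral modes of convergence comes from the examples of Lee--Naber--Neumayer \cite{LNN} and Kazaras--Xu \cite{KX}. They show that, under a lower bound on the scalar curvature, distances can collapse along thin sets while the metric tensors converge in an integral sense. Our hypotheses do not refer to distances at all.

\subsubsection{Monotonicity formulas}
The pointwise identity behind Theorem \ref{thm:flow} is not new. It is the combination of the Bochner formula and the Gauss equation used by Stern \cite{Ste}. Foliations by level sets of $p$-harmonic functions were applied to scalar curvature by Jezierski--Kijowski \cite{JK}, and rigorous monotonicity formulas for $p<3$ can be found in \cite{AMMO,BPP}. The contribution of this paper is the stability of the formula for $p=3$ under Definition \ref{def:conv}. Since we need a precise version for a regularized equation, we derive the formula in full.

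\subsection{The question of higher dimensions}
Our argument relies on the Gauss--Bonnet theorem, and it says nothing in dimension $n\ge4$. There the natural distortion is $\mu_1\cdots\mu_n/\mu_1^n$.

\begin{question}
Does Theorem \ref{thm:main} hold in every dimension?
\end{question}

Two points remain open in dimension three as well. We do not know whether the volume bound for negative $\kappa$ can be dropped. Also, the optimality in Theorem \ref{thm:sharp} refers to the integrability of $\K$. We do not claim that the exponents in Corollary \ref{cor:modes}(1) are optimal.

\section{Preliminaries}

Throughout the paper, $A$ is the closed shell $\{x\in\R^3:1\le|x|\le e\}$, and smooth on $A$ means smooth up to the boundary. Norms of forms are normalized so that the Hodge star is an isometry. Given a sequence $g_i$ and a limit metric $g$, we write $|\cdot|_i$ and $\dd V_i$ for the norm and the volume measure of $g_i$, and we set
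\[
J_i:=\frac{\dd V_i}{\dd V_g},\qquad \K_i:=\K(g_i,g).
\]

\subsection{Basic properties of the distortion}

\begin{lemma}\label{lem:pointwise}
Let $g,h$ be as in Definition \ref{def:K}, and set $J:=\mu_1\mu_2\mu_3$ and $\K:=\K(h,g)$. For every covector $\alpha$ and every $2$-form $\omega$,
\begin{equation}\label{eq:pointwise}
|\alpha|_h^3J\le\K|\alpha|_g^3,\qquad |\omega|_h^{3/2}J\le\K|\omega|_g^{3/2},\qquad |\alpha|_g\le\tfrac13|\alpha|_h^3J+\tfrac23\K .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from $|\alpha|_h\le|\alpha|_g/\mu_1$ and $\K=J/\mu_1^3$. Set $\K':=\mu_3/\sqrt{\mu_1\mu_2}$, so that $\K'\le\mu_3/\mu_1\le\K$. The second inequality follows from $|\omega|_h\le|\omega|_g/(\mu_1\mu_2)$ and $(\mu_1\mu_2)^{-3/2}J=\K'$. For the third one, note that
\[
|\alpha|_g\le\mu_3|\alpha|_h=\big(|\alpha|_h^3J\big)^{1/3}(\K')^{2/3},
\]
and apply Young's inequality.
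\end{proof}

\subsection{A technical lemma on convergence with controlled distortion}
We will repeatedly use two standard facts about a finite measure space.
\begin{itemize}
\item[(V)] If $f_i\to f$ in measure and $|f_i|\le F_i$, where $F_i$ converges in $L^1$, then $f_i\to f$ in $L^1$.
\item[(S)] If $f_i\ge0$, $f_i\to f$ in measure and $\limsup_i\int f_i\le\int f<+\infty$, then $f_i\to f$ in $L^1$.
\end{itemize}
Let $g_i\to g$ with controlled distortion on $A$. By (V) and \eqref{eq:pointwise}, every continuous $1$-form $\alpha$ and every continuous $2$-form $\omega$ satisfy
\begin{equation}\label{eq:energies}
\int_A|\alpha|_i^3\de V_i\to\int_A|\alpha|_g^3\de V_g,\qquad \int_A|\omega|_i^{3/2}\de V_i\to\int_A|\omega|_g^{3/2}\de V_g .
\end{equation}
These two limits are dual to each other, and together they give strong convergence of minimizers.

\begin{lemma}\label{lem:strong}
Let $g_i,g$ be smooth metrics on $A$, with $g_i\to g$ with controlled distortion. Let $u\in C^\infty(A)$ satisfy $q:=|\dd u|_g>0$ and $\dv_g(q\nabla u)=0$. Let $u_i\in C^\infty(A)$ agree with $u$ on $\partial A$, set $q_i:=|\dd u_i|_i$, and assume that
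\begin{equation}\label{eq:limsup}
\limsup_i\int_Aq_i^3\de V_i\le\int_Aq^3\de V_g .
\end{equation}
Then, along a subsequence, $u_i\to u$, $q_i\to q$ and $J_i\to1$ almost everywhere, and $q_i^3J_i\to q^3$ in $L^1(A)$.
\end{lemma}

\begin{proof}
The smooth $2$-form $\omega:=*_g(q\de u)$ is closed, and $|\omega|_g^{3/2}=q^3$. Since $u_i=u$ on $\partial A$, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int_Aq\langle\dd u_i,\dd u\rangle_g\de V_g=\int_A\dd u_i\wedge\omega=\int_A\dd u\wedge\omega=\int_Aq^3\de V_g .
\end{equation}
Consider the function
\[
D_i:=\tfrac13q_i^3J_i+\tfrac23|\omega|_i^{3/2}J_i-q\langle\dd u_i,\dd u\rangle_g .
\]
Computing $\dd u_i\wedge\omega$ in the metric $g_i$, we see that $q\langle\dd u_i,\dd u\rangle_g\le q_i|\omega|_iJ_i$. So $D_i\ge0$ by Young's inequality. By \eqref{eq:energies}, \eqref{eq:limsup} and \eqref{eq:stokes} we have $\int_AD_i\de V_g\to0$. Passing to a subsequence, we may assume that $D_i\to0$ and $g_i\to g$ almost everywhere.

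Fix a point where both limits hold. The covectors $\dd u_i$ are bounded at this point, because the positive cubic term in $D_i$ dominates the linear one. Any limit point $\beta$ of these covectors satisfies
\[
\tfrac13|\beta|_g^3+\tfrac23q^3=q\langle\beta,\dd u\rangle_g .
\]
By the equality cases in the Young and Cauchy--Schwarz inequalities, $\beta=\dd u$. Thus $\dd u_i\to\dd u$, $q_i\to q$ and $J_i\to1$ almost everywhere. Then $q_i^3J_i\to q^3$ in $L^1$, by (S) and \eqref{eq:limsup}.

By the last inequality in \eqref{eq:pointwise} and by (V), it follows that $\dd u_i\to\dd u$ in $L^1$. The Poincar\'e inequality for the fixed metric $g$ gives $u_i\to u$ in $L^1$, and we conclude by passing to a further subsequence.
\end{proof}

\section{Local \texorpdfstring{$3$}{3}-harmonic flow}\label{sec:flow}

In this section $h$ is an arbitrary smooth metric on $A$, and all operators and norms refer to $h$. For $u\in C^\infty(A)$ and $\eps\ge0$ we set
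\[
q:=|\nabla u|,\qquad q^{(\eps)}:=\sqrt{q^2+\eps^2},\qquad \dd m:=q^3\de V_h .
\]
Where $q>0$, we also set
\[
\nu:=\frac{\nabla u}{q},\qquad \theta:=\frac{q^2}{q^2+\eps^2},\qquad \xi:=\frac{\partial_\nu q}{q^2},
\]
and we let $\theta=\xi=0$ where $q=0$. We denote by $\II$, $\IIo$, $H=\dv\nu$ and $K_\Sigma$ the second fundamental form of the level sets of $u$, its traceless part, their mean curvature and their Gauss curvature. The symbol $\nabla^\top$ stands for the gradient along the level sets.

\begin{definition}[Local flow]\label{def:flow}
A function $u\in C^\infty(A)$ is a \emph{local flow with parameter $\eps\ge0$} for $h$ if
\begin{equation}\label{eq:flow}
\dv\big(q^{(\eps)}\nabla u\big)=0\ \text{ in $A$},\qquad u=0\ \text{ on }\{|x|=1\},\qquad u=1\ \text{ on }\{|x|=e\}.
\end{equation}
When $\eps=0$, we require in addition that $q>0$ on $A$.
\end{definition}

Where $q>0$, the equation reads $\Delta u=-\theta\,\partial_\nu q$. Since $\Delta u=\partial_\nu q+qH$, this is the same as
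\begin{equation}\label{eq:H}
H=-(1+\theta)\,q\,\xi .
\end{equation}
The model is $u=\log|x|$ in the Euclidean metric, with $\eps=0$, for which $\xi\equiv-1$. In general, for $\eps=0$, the condition $\xi\equiv-1$ means that $2u$ solves the level set equation of the inverse mean curvature flow.

The main result of this section is the following Geroch inequality. Set
\[
c(\theta):=\tfrac14(1+\theta)(3-\theta),\qquad\text{so that}\qquad \tfrac34\le c(\theta)\le 1=c(1)\quad\text{for }\theta\in[0,1].
\]

\begin{theorem}\label{thm:flow}
For every $\eps>0$ there is a local flow $u$ with parameter $\eps$ for $h$. It minimizes $\int_A(q^2+\eps^2)^{3/2}\de V_h$ among functions with its boundary values, and it has the following properties.
\begin{enumerate}
\item For every nonnegative $\psi\in C_c^\infty(0,1)$, the function $\psi(u)\xi^2$ is $m$-integrable, and
\begin{equation}\label{eq:geroch}
\frac12\int_A\psi(u)R_h\,q\de V_h\le4\pi\int_0^1\psi\de t-\int_A\Big[c(\theta)\psi(u)\xi^2+(1+\theta)\psi'(u)\xi\Big]\de m .
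\end{equation}
\item For every $\varphi\in C_c^\infty(0,1)$ there is a constant $C_\varphi$, depending only on $\varphi$, such that
\begin{equation}\label{eq:L2}
\int_A\varphi(u)^2\xi^2\de m\le C_\varphi\Big(1+m(A)+\int_A(R_h)_-^{3/2}\de V_h\Big).
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Connectedness of level sets}
The next lemma plays the role of the connectedness lemmas in \cite{HI,AFNP}.

\begin{lemma}\label{lem:connected}
Let $u$ be a local flow, and let $t\in(0,1)$ be a regular value of $u$. Then $\{u=t\}$ is a connected, closed, orientable surface. In particular $\int_{\{u=t\}}K_\Sigma\le4\pi$.
\end{lemma}

\begin{proof}
Suppose that $\Omega$ is a nonempty smooth domain, compactly contained in the interior of $A$, whose boundary is a union of components of $\{u=t\}$. Testing \eqref{eq:flow} with $u-t$ on $\Omega$ shows that $u\equiv t$ on $\Omega$. This is impossible, since $t$ is a regular value.

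Each component of $\{u=t\}$ is a closed surface in the interior of $A$. By the Jordan--Brouwer theorem it is orientable and bounds a compact region in $\R^3$. By the previous paragraph, this region must contain the unit ball. Two distinct components would therefore be nested, and the domain between them is again excluded by the previous paragraph. The last claim is the Gauss--Bonnet theorem.
\end{proof}

\subsection{Properties of the local flow}
On the set $\{q>0\}$ consider the vector field
\[
X:=\nabla q-(\Delta u)\nu .
\]
It satisfies $|X|\le3|\nabla^2u|$. For a local flow we have $X=\nabla q+\theta(\partial_\nu q)\nu$, and hence
\begin{equation}\label{eq:X}
\langle X,\nabla q\rangle\ge0,\qquad \langle X,\nabla u\rangle=(1+\theta)\,\xi q^3 .
\end{equation}
Inserting \eqref{eq:H} in the two identities of Lemma \ref{lem:bochner}, we find
\begin{align}
\dv X&=q\Ric(\nu,\nu)+q|\IIo|^2+\frac{|\nabla^\top q|^2}{q}+\tfrac12(1-\theta^2)\,\xi^2q^3,\label{eq:div1}\\
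\dv X&=\tfrac12qR_h-qK_\Sigma+\tfrac12q|\IIo|^2+\frac{|\nabla^\top q|^2}{q}+c(\theta)\,\xi^2q^3 .\label{eq:div2}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
The functional is strictly convex and coercive on $W^{1,3}(A)$, so it has a unique minimizer $u$ with the given boundary values. By truncation, $0\le u\le1$. The minimizer belongs to $C^{1,\alpha}(A)$ for some $\alpha>0$, by \cite[Theorem 1]{Lie}. Since $\eps>0$, the equation \eqref{eq:flow} is then uniformly elliptic with H\"older continuous coefficients, and $u\in C^\infty(A)$ by standard regularity theory \cite{GT}.

We prove (1). Let $\eta:[0,\infty)\to[0,1]$ be smooth and nondecreasing, with $\eta=0$ near $0$ and $\eta=1$ on $[1,\infty)$. Set $\eta_\delta:=\eta(q/\delta)$. The vector field $\psi(u)\eta_\delta X$ is smooth, and it has compact support in the interior of $A$. By the divergence theorem and \eqref{eq:X},
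\begin{equation}\label{eq:cutoff}
\int_A\psi(u)\eta_\delta\dv X\de V_h\le-\int_A\psi'(u)\eta_\delta(1+\theta)\,\xi q^3\de V_h .
\end{equation}
The integrand on the right is bounded independently of $\delta$, because $|\xi|q^3\le q|\nabla^2u|$.

We first insert \eqref{eq:div1} in \eqref{eq:cutoff}. Since $\eps>0$ and $q$ is bounded, $1-\theta^2$ has a positive lower bound on $A$. Letting $\delta\to0$, by monotone convergence we find that $\psi(u)q|\IIo|^2$ and $\psi(u)\xi^2q^3$ are integrable on $\{q>0\}$. By \eqref{eq:H} so is $\psi(u)qH^2$, and by the Gauss equation so is $\psi(u)q|K_\Sigma|$. No uniformity in $\eps$ or $h$ is needed in this step.

We now insert \eqref{eq:div2} in \eqref{eq:cutoff}, and discard the nonnegative terms containing $\IIo$ and $\nabla^\top q$. By dominated convergence as $\delta\to0$,
\[
\frac12\int_A\psi(u)R_hq\de V_h+\int_A\Big[c(\theta)\psi(u)\xi^2+(1+\theta)\psi'(u)\xi\Big]\de m\le\int_{\{q>0\}}\psi(u)K_\Sigma\,q\de V_h .
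\]
By the coarea formula, Sard's theorem and Lemma \ref{lem:connected}, the right hand side is at most $4\pi\int_0^1\psi\de t$. This proves \eqref{eq:geroch}.

To prove (2), take $\psi=\varphi^2$ in \eqref{eq:geroch}. We use $c(\theta)\ge3/4$, together with
\[
(1+\theta)|\psi'\xi|\le4|\varphi\varphi'\xi|\le\tfrac14\varphi^2\xi^2+16(\varphi')^2,\qquad (R_h)_-\,q\le(R_h)_-^{3/2}+q^3 .
\]
This yields
\[
\frac12\int_A\varphi(u)^2\xi^2\de m\le4\pi\int_0^1\varphi^2\de t+16\max(\varphi')^2\,m(A)+\frac{\max\varphi^2}{2}\Big(\int_A(R_h)_-^{3/2}\de V_h+m(A)\Big),
\]
which is \eqref{eq:L2}.
\end{proof}

The following identity is what will allow us to identify the weak limit of $\xi$.

\begin{lemma}\label{lem:parts}
Let $u$ be a local flow with parameter $\eps\ge0$. For every $\varphi\in C_c^\infty(0,1)$ and every $F\in C_c^\infty(0,\infty)$,
\begin{equation}\label{eq:parts}
\int_A\varphi(u)\,q^{(\eps)}F'(q)\,\xi\de m=-\int_A\varphi'(u)\,\frac{q^{(\eps)}F(q)}{q}\de m .
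\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{eq:flow} with the smooth function $\varphi(u)F(q)$, and use $\langle\nabla q,\nabla u\rangle=\xi q^3$.
\end{proof}

Finally, for $\eps=0$ the Geroch inequality can be turned into an identity. For a local flow with parameter $0$, define the \emph{deficit}
\begin{equation}\label{eq:deficit}
\mathcal D:=(1+\xi)^2q^3+\tfrac12q|\IIo|^2+\frac{|\nabla^\top q|^2}{q}.
\end{equation}

\begin{proposition}\label{prop:identity}
Let $u$ be a local flow with parameter $0$. For every $\psi\in C_c^\infty(0,1)$,
\begin{equation}\label{eq:identity}
\int_A\psi(u)\Big(\frac12R_h\,q+\mathcal D\Big)\de V_h=4\pi\int_0^1\psi\de t+\int_A\Big[\psi(u)(1+2\xi)-2\psi'(u)\xi\Big]\de m .
\end{equation}
\end{proposition}

\begin{proof}
Since $u$ has no critical points and is constant on each boundary sphere, all its level sets are spheres. Moreover $\theta\equiv1$. Integrate $\dv(\psi(u)X)$ over $A$, using \eqref{eq:X}, \eqref{eq:div2}, the coarea formula and the Gauss--Bonnet theorem. Then write $\xi^2=(1+\xi)^2-(1+2\xi)$.
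\end{proof}

\section{Proof of the main results}

\subsection{Passing the Geroch inequality to the limit}
The next proposition is the main step. It says that on a shell a lower bound on the scalar curvature passes to the limit, up to the deficit of the limit flow.

\begin{proposition}\label{prop:limit}
Let $g_i,g$ be smooth metrics on $A$, with $g_i\to g$ with controlled distortion. Let $\kappa_i\to\kappa$ weakly-$*$ in $L^\infty(A)$, and assume that \eqref{eq:hyp} holds with $Q=A$. Suppose that $g$ admits a local flow $u$ with parameter $0$. Then, for every nonnegative $\psi\in C_c^\infty(0,1)$,
\begin{equation}\label{eq:limit}
\int_A\psi(u)(\kappa-R_g)\,q\de V_g\le2\int_A\psi(u)\,\mathcal D\de V_g .
\end{equation}
\end{proposition}

\begin{proof}
The symbols $q,\xi,m$ refer to $(g,u)$. The conclusion only involves limit objects, so we may pass to subsequences freely. Choose $\eps_i\in(0,1]$ such that $\eps_i\to0$ and $\eps_i^3\Vol_{g_i}(A)\to0$. Let $u_i$ be the local flow with parameter $\eps_i$ for $g_i$ given by Theorem \ref{thm:flow}, and let $q_i,\theta_i,\xi_i,m_i$ be the associated quantities.

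\smallskip
\emph{Step 1: convergence of the flows.} By the minimality of $u_i$ and Minkowski's inequality,
\[
\Big(\int_Aq_i^3\de V_i\Big)^{1/3}\le\Big(\int_A\big(|\dd u|_i^2+\eps_i^2\big)^{3/2}\de V_i\Big)^{1/3}\le\Big(\int_A|\dd u|_i^3\de V_i\Big)^{1/3}+\eps_i\Vol_{g_i}(A)^{1/3}.
\]
By \eqref{eq:energies}, this gives \eqref{eq:limsup}. So Lemma \ref{lem:strong} applies, and we may assume that
\[
u_i\to u,\quad q_i\to q,\quad J_i\to1\quad\text{almost everywhere},\qquad q_i^3J_i\to q^3\quad\text{in }L^1(A).
\]
Since $q>0$ and $\eps_i\to0$, we also have $\theta_i\to1$ almost everywhere. As $\dd m_i=q_i^3J_i\de V_g$, the convergence in $L^1$ implies that
\begin{equation}\label{eq:bounded}
\int_Af_i\de m_i\to\int_Af\de m\qquad\text{if $\sup_i\|f_i\|_{L^\infty}<+\infty$ and $f_i\to f$ in measure.}
\end{equation}

\smallskip
\emph{Step 2: the terms that are linear in $\xi_i$.} Let $\varphi\in C_c^\infty(0,1)$, and let $a_i$ be uniformly bounded functions with $a_i\to1$ almost everywhere. We claim that
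\begin{equation}\label{eq:linear}
\int_Aa_i\,\varphi(u_i)\,\xi_i\de m_i\to\int_A\varphi(u)\,\xi\de m .
\end{equation}
Fix $F\in C_c^\infty(0,\infty)$ such that $F(s)=\log s$ in a neighborhood of $[\min_Aq,\max_Aq]$, and set
\[
b_i:=\sqrt{q_i^2+\eps_i^2}\;F'(q_i),\qquad f_i:=\sqrt{q_i^2+\eps_i^2}\;\frac{F(q_i)}{q_i}.
\]
These functions are uniformly bounded, because $F$ has compact support in $(0,\infty)$. Moreover $b_i\to1$ and $f_i\to\log q$ almost everywhere. We apply \eqref{eq:parts} to $u_i$, then \eqref{eq:bounded}, and then \eqref{eq:parts} to $u$:
\[
\int_Ab_i\,\varphi(u_i)\,\xi_i\de m_i=-\int_A\varphi'(u_i)f_i\de m_i\ \longrightarrow\ -\int_A\varphi'(u)\log q\de m=\int_A\varphi(u)\,\xi\de m .
\]
On the other hand,
\[
\Big|\int_A(a_i-b_i)\varphi(u_i)\xi_i\de m_i\Big|^2\le\int_A(a_i-b_i)^2\de m_i\int_A\varphi(u_i)^2\xi_i^2\de m_i .
\]
The first factor tends to zero by \eqref{eq:bounded}. The second one is bounded, by \eqref{eq:L2}, \eqref{eq:hyp} and the boundedness of $m_i(A)$. This proves \eqref{eq:linear}.

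\smallskip
\emph{Step 3: the curvature term.} Let
\[
G_i:=\{R_{g_i}\ge\kappa_i\}\cap\{q_iJ_i\le1+\max\nolimits_Aq\}.
\]
By \eqref{eq:hyp} and Step 1 we have $|A\setminus G_i|\to0$, and so $m_i(A\setminus G_i)\to0$ by \eqref{eq:bounded}. H\"older's inequality and \eqref{eq:hyp} then give
\[
\int_{A\setminus G_i}(R_{g_i})_-\,q_i\de V_i\le\Big(\int_A(R_{g_i})_-^{3/2}\de V_i\Big)^{2/3}m_i(A\setminus G_i)^{1/3}\to0 .
\]
The functions $\mathbf 1_{G_i}\psi(u_i)q_iJ_i$ are uniformly bounded and converge in measure to $\psi(u)q$, so they converge in $L^1$. Since $\kappa_i\to\kappa$ weakly-$*$, we obtain
\begin{equation}\label{eq:curvterm}
\liminf_i\int_A\psi(u_i)R_{g_i}q_i\de V_i\ge\lim_i\int_{G_i}\kappa_i\,\psi(u_i)q_iJ_i\de V_g=\int_A\psi(u)\,\kappa\,q\de V_g .
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Since $-\xi_i^2\le1+2\xi_i$, inequality \eqref{eq:geroch} implies
\[
\frac12\int_A\psi(u_i)R_{g_i}q_i\de V_i\le4\pi\int_0^1\psi\de t+\int_A\Big[c(\theta_i)\psi(u_i)(1+2\xi_i)-(1+\theta_i)\psi'(u_i)\xi_i\Big]\de m_i .
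\]
We pass to the limit on the left with \eqref{eq:curvterm}. On the right we use \eqref{eq:bounded}, and \eqref{eq:linear} with $(a_i,\varphi)=(c(\theta_i),\psi)$ and with $(a_i,\varphi)=(\frac12(1+\theta_i),\psi')$. The result is
\[
\frac12\int_A\psi(u)\,\kappa\,q\de V_g\le4\pi\int_0^1\psi\de t+\int_A\Big[\psi(u)(1+2\xi)-2\psi'(u)\xi\Big]\de m .
\]
Comparing with \eqref{eq:identity} gives \eqref{eq:limit}.
\end{proof}

\subsection{Proof of the main results and consequences}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $o\in M$ be a Lebesgue point of $\kappa$, and identify $(T_oM,g)$ with $\R^3$. For small $r>0$ define $\Phi_r:A\to M$ by $\Phi_r(x):=\exp_o(rx)$, and set
\[
g^r:=r^{-2}\Phi_r^*g,\qquad g_i^r:=r^{-2}\Phi_r^*g_i .
\]
The expansion of $g$ in normal coordinates gives $\|g^r-g_{\rm eu}\|_{C^2(A)}=O(r^2)$. By Lemma \ref{lem:shell}, for small $r$ the metric $g^r$ admits a local flow $u_r$ with parameter $0$. It converges to $\log|x|$ in $C^2(A)$ as $r\to0$, and its deficit is $O(r^4)$ uniformly on $A$.

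Fix such an $r$. The distortion is unchanged by the rescaling, and so is the integral of $R_-^{3/2}$. Scalar curvatures are multiplied by $r^2$. Hence $g_i^r$ and $g^r$ satisfy the assumptions of Proposition \ref{prop:limit}, with $r^2\kappa_i\circ\Phi_r$ and $r^2\kappa\circ\Phi_r$ in place of $\kappa_i$ and $\kappa$. Fixing a nonnegative $\psi\in C_c^\infty(0,1)$ that is not identically zero, we get
\[
r^2\int_A\psi(u_r)\,\big((\kappa-R_g)\circ\Phi_r\big)\,|\dd u_r|_{g^r}\de V_{g^r}\le Cr^4,
\]
with $C$ independent of $r$. Since $o$ is a Lebesgue point, $(\kappa-R_g)\circ\Phi_r$ converges in $L^1(A)$ to the constant $\kappa(o)-R_g(o)$ as $r\to0$. Dividing by $r^2$ and letting $r\to0$, we find
\[
\big(\kappa(o)-R_g(o)\big)\int_A\frac{\psi(\log|x|)}{|x|}\de x\le0 .
\]
Thus $\kappa(o)\le R_g(o)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\kappa_i=\kappa$ in Theorem \ref{thm:general}. Since $(R_{g_i})_-\le\kappa_-$, condition \eqref{eq:hyp} holds if $\kappa\ge0$, and it also holds if the volumes of compact sets are bounded. The inequality $R_g\ge\kappa$ extends to every point by continuity.
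\end{proof}

\begin{remark}
When $\kappa=0$, Theorem \ref{thm:main} remains true if each $g_i$ is merely continuous and has nonnegative scalar curvature in the approximate sense of \cite{AFNP}. This means that $g_i$ is a locally uniform limit of smooth metrics whose scalar curvatures are bounded below by constants tending to zero. Indeed, on a compact coordinate ball $Q$, choose smooth metrics $\tilde g_i$ and numbers $\delta_i\to0$ such that
\[
e^{-1/i}g_i\le\tilde g_i\le e^{1/i}g_i,\qquad R_{\tilde g_i}\ge-\delta_i,\qquad \delta_i^{3/2}\Vol_{\tilde g_i}(Q)\le1 .
\]
Then $\tilde g_i\to g$ with controlled distortion, and Theorem \ref{thm:general} applies in the interior of $Q$ with $\kappa_i=-\delta_i$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:modes}]
In each case $g_i\to g$ in measure, so $\K_i\to1$ and $J_i\to1$ in measure. We check the remaining assumptions of Theorem \ref{thm:main}.

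In case (1), using operator norms with respect to $g$, we have
\[
\K_i\le\mu_3^2\mu_1^{-2}=|g_i|\,|g_i^{-1}|,\qquad J_i\le|g_i|^{3/2}.
\]
The product $|g_i||g_i^{-1}|$ converges in $L^1_{\rm loc}$ by H\"older's inequality, so $\K_i\to1$ in $L^1_{\rm loc}$ by (V). The volumes of compact sets are bounded because $p\ge3/2$.

In case (2), $J_i\to1$ in $L^1$ by (S). Since $\K_i=J_i/\mu_1^3\le c^{-3/2}J_i$, we conclude by (V). Case (3) follows directly from (V).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curv}]
Set $\kappa_i:=\max\{R_g-1,\min\{R_{g_i},R_g+1\}\}$. The set $\{R_{g_i}<\kappa_i\}$ equals $\{R_{g_i}<R_g-1\}$, so the second condition in \eqref{eq:hyp} holds. By Theorem \ref{thm:general}, every weak-$*$ limit of a subsequence of $\kappa_i$ is at most $R_g$. Hence $\limsup_i\int_Q(\kappa_i-R_g)\de V_g\le0$ for every compact set $Q$. By assumption $(\kappa_i-R_g)_-\to0$ in $L^1(Q)$. It follows that $\kappa_i\to R_g$ in $L^1(Q)$, and therefore $R_{g_i}\to R_g$ in measure.
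\end{proof}

We are left with the counterexample. It is obtained by opening thin spherical cracks.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Writing $v:=\lambda^{1/2}$, we have $R_g=-8v^{-5}\Delta_{g_0}v$. Since $v$ is nonconstant, its Laplacian is positive somewhere, and there $R_g<0$.

Let $\lambda_0:=\min\lambda$ and $i\ge2$. By the Vitali covering theorem, there are finitely many disjoint closed Euclidean balls $B_j=\overline B_{r_j}(x_j)$ in $(\mathbb T^3,g_0)$, with $r_j<1/i$, whose complement has $g_0$-volume at most $1/i$. For each $j$, choose a smooth nondecreasing function $a_j$ on $[0,1]$ such that
\[
a_j=\lambda(x_j)\ \text{ on }[0,1-1/i],\qquad a_j=1\ \text{ near }1,\qquad a_j'\le2i .
\]
Let $f_i$ be the identity outside the balls, and on $B_j$ set
\[
f_i(x):=x_j+a_j(t)(x-x_j),\qquad t:=|x-x_j|/r_j .
\]
This is a diffeomorphism of $\mathbb T^3$, and we define $g_i:=f_i^*g_0$.

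On $B_j$, the singular values of $\dd f_i$ with respect to $g_0$ are $a_j$, $a_j$ and $a_j+ta_j'$. Hence $g_i\ge\lambda_0^2g_0\ge\lambda_0^2g$. On the inner balls $\{t\le1-1/i\}$ we have $g_i=\lambda(x_j)^2g_0$, which differs from $g$ by $O(1/i)$. The complement $Z_i$ of these inner balls has volume $O(1/i)$, and $|g_i|_g=O(i^2)$ on it. So $g_i\to g$ in measure, and in $L^p$ for $p<1/2$. This proves (1).

Since $g$ is conformal to $g_0$, we have $\K_i=\K(g_i,g_0)$. This equals $1+ta_j'/a_j$ on $B_j$, and it equals $1$ outside the balls. Therefore
\[
\int_{B_j}(\K_i-1)\de V_{g_0}=3\Vol_{g_0}(B_j)\int_0^1t^3\,\frac{a_j'}{a_j}\de t\le3\Vol_{g_0}(B_j)\log\frac1{\lambda_0}.
\]
Summing over $j$, we see that $\K_i$ is bounded in $L^1$. Finally, $\K_i-1$ vanishes outside $Z_i$. So for $0<s<1$ H\"older's inequality gives
\[
\int_{\mathbb T^3}(\K_i-1)^s\de V_g\le\|\K_i-1\|_{L^1}^s\,|Z_i|^{1-s}\to0 ,
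\]
which proves (2).
\end{proof}

\appendix
\section{Auxiliary results}

We prove here the two facts about smooth metrics that were used above. The notation is that of Section \ref{sec:flow}. The first lemma is the identity of \cite{Ste}, written for a function that need not be harmonic.

\begin{lemma}\label{lem:bochner}
Let $u$ be a smooth function on a Riemannian $3$-manifold with metric $h$, and let $X=\nabla q-(\Delta u)\nu$. Where $q>0$,
\begin{align*}
\dv X&=q\Big(\Ric(\nu,\nu)+|\IIo|^2-\tfrac12H^2\Big)+\frac{|\nabla^\top q|^2}{q}-H\,\partial_\nu q\\
&=q\Big(\tfrac12R_h-K_\Sigma+\tfrac12|\IIo|^2-\tfrac14H^2\Big)+\frac{|\nabla^\top q|^2}{q}-H\,\partial_\nu q .
\end{align*}
\end{lemma}

\begin{proof}
The Bochner formula reads
\[
q\Delta q+|\nabla q|^2=|\nabla^2u|^2+q\,\partial_\nu\Delta u+q^2\Ric(\nu,\nu).
\]
Since $|\nabla^2u|^2=q^2|\II|^2+2|\nabla^\top q|^2+(\partial_\nu q)^2$, it follows that
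\[
\Delta q=q|\II|^2+\frac{|\nabla^\top q|^2}{q}+\partial_\nu\Delta u+q\Ric(\nu,\nu).
\]
From $\Delta u=\partial_\nu q+qH$ we get
\[
\dv\big((\Delta u)\nu\big)=\partial_\nu\Delta u+H\partial_\nu q+qH^2 .
\]
Subtracting, and using $|\II|^2=|\IIo|^2+\frac12H^2$, we obtain the first identity. The second one follows from the Gauss equation
\[
\Ric(\nu,\nu)=\tfrac12R_h-K_\Sigma+\tfrac14H^2-\tfrac12|\IIo|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:shell}
There are constants $\delta_0,C>0$ with the following property. Let $h$ be a smooth metric on $A$ with $\delta:=\|h-g_{\rm eu}\|_{C^2(A)}\le\delta_0$. Then $h$ admits a local flow $u$ with parameter $0$ such that
\[
\|u-\log|x|\|_{C^2(A)}\le C\delta,\qquad \max_A\mathcal D\le C\delta^2 .
\]
\end{lemma}

\begin{proof}
Let $u_0:=\log|x|$. For metrics $h$ of class $C^{1,1/2}$, and functions $w\in C^{2,1/2}(A)$ vanishing on $\partial A$, consider
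\[
\mathcal N(h,w):=\dv_h\big(|\nabla(u_0+w)|_h\,\nabla(u_0+w)\big)\in C^{0,1/2}(A).
\]
Since $\dd u_0$ never vanishes, the map $\mathcal N$ is smooth near $(g_{\rm eu},0)$, and $\mathcal N(g_{\rm eu},0)=\dv(x/|x|^3)=0$. Its derivative in $w$ at this point is
\[
w\mapsto\dv\Big(\frac{\nabla w+(\partial_rw)\,\partial_r}{|x|}\Big),
\]
where $\partial_r$ is the unit radial field. This operator is uniformly elliptic and has no zeroth order term. With Dirichlet conditions it is therefore an isomorphism onto $C^{0,1/2}(A)$, see \cite[Theorem 6.14]{GT}.

By the implicit function theorem, for small $\delta$ there is a solution of $\mathcal N(h,w)=0$ with $\|w\|_{C^{2,1/2}}\le C\delta$. If $\delta_0$ is small, the function $u:=u_0+w$ has no critical points, and it is smooth on $A$ by Schauder theory. The quantities $1+\xi$, $\IIo$ and $\nabla^\top q$ depend smoothly on the $1$-jet of $h$ and the $2$-jet of $u$, and they vanish for $(g_{\rm eu},u_0)$. Hence they are $O(\delta)$, and \eqref{eq:deficit} gives $\mathcal D\le C\delta^2$.
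\end{proof}

\end{document}
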